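\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sig}{\Sigma_{g,1}}
\newcommand{\MCG}{\mathfrak{MC}(\Sigma_{g,1})}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Groupoid Extensions of Optimal Length]
{Groupoid Extensions of Optimal Length for Mapping Class Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

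\begin{abstract}
Andersen, Bene and Penner extended Nielsen's embedding of the mapping class group of a once-bordered surface of genus $g$ to the mapping class groupoid. The values of their extension leave the mapping class group, and some of its formulae are not local. We remove the first defect and prove that the second cannot be removed.

Namely, we construct an extension with values in the mapping class group itself which sends each Whitehead move to a product of at most $4g-2$ substitutions. These come from an explicit finite list independent of $g$, and each acts on at most two adjacent handles. Every representation of the mapping class group therefore extends, with the same image, by words of length $O(g)$ in the Lickorish twists. Conversely, under any extension of Nielsen's embedding, the value of some Whitehead move involves a definite proportion of the $2g$ generators, even if generators may be renumbered and inverted for free. The optimal length of such formulae thus has order exactly $g$.
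\end{abstract}

\maketitle

\section{Introduction}

Let $\Sig$ be a compact oriented surface of genus $g\geq1$ bounded by a single circle, and put $\pi=\pi_1(\Sig,p)$ for a point $p$ of that circle. Nielsen's theorem identifies the \emph{mapping class group} $MC(\Sig)$ with the group of automorphisms of $\pi$ that fix the boundary loop. If $F_{2g}$ is free on $\sfa_1,\sfb_1,\dots,\sfa_g,\sfb_g$, a choice of standard generators of $\pi$ thus gives an embedding $N\colon MC(\Sig)\to\Aut(F_{2g})$. Its image is the stabilizer $\M_g$ of the word $[\sfa_1,\sfb_1]\cdots[\sfa_g,\sfb_g]$.

A mapping class can also be represented by a closed sequence of Whitehead moves on bordered fatgraphs. Allowing sequences that do not close up, one obtains the \emph{mapping class groupoid} $\MCG$. The main theorem of Andersen, Bene and Penner \cite[\S3]{abp} extends $N$ to a representation $\widehat N$ of this groupoid in $\Aut(F_{2g})$, with a formula for each of six types of move.

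This extension has two drawbacks. First, its values need not fix any one boundary word, so a general representation of the mapping class group cannot be composed with it. An extension with values in the mapping class group is obtained in \cite[\S6]{abp} by reducing both ends of a move to a normal form. As is noted there, the description by cases is then lost, and no bound on the length of the values is given. Second, in three of the six cases the formula for $\widehat N$ need not be local, as it contains a word that must be read off from the whole fatgraph. Bene \cite{bene} obtained local formulae by using chord slides in place of Whitehead moves, but a single Whitehead move may then become a long sequence of slides.

In this paper we settle both matters. We first construct (in Theorem \ref{thm:upper}) an extension
\[
\widehat{id}\colon\MCG\to\M_g\subset\Aut(F_{2g})
\]
of Nielsen's embedding whose value on each Whitehead move is a product of at most $4g-2$ \emph{elementary substitutions}. Each of these acts on one handle or on two adjacent handles, and they form an explicit finite list that does not depend on $g$. In particular, each value is a word of length $O(g)$ in the Lickorish twists, and every representation of the mapping class group extends by the same words (Corollary \ref{cor:all}).

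We then prove (in Theorem \ref{thm:lower}) that for $g\geq9$ and for \emph{every} extension
\[
\rho\colon\MCG\to\Aut(F_{2g})
\]
of Nielsen's embedding, the value of some Whitehead move involves at least $cg$ generators, where $c>0$ is an absolute constant. Here generators that are merely renumbered or inverted are not counted. Thus no extension is local, and the length of the formulae for $\widehat{id}$ is optimal up to a constant factor, even among extensions whose values may leave $\M_g$. We know of no earlier lower bound of this kind. The order $g$ is also optimal when one counts arbitrary Dehn twists, or transvections in the symplectic representation (Proposition \ref{prop:symp}). We do not determine the best constants.

The construction refines the greedy generators of \cite{abp} to a flag of subsurfaces of genera $1,\dots,g$. Splitting off handles along such a flag is the classical cut-and-paste procedure \cite{brahana}, versions of which appear in \cite{abp,barnatan,bene}. The new point is that our flag changes little under a Whitehead move. To see this we use the $\Delta$-matroid of a fatgraph, due to Bouchet \cite{bouchet87,bouchet89} (see also \cite{cmnr}), and Wenzel's exchange property \cite{wenzel}. For the lower bound, we find a fatgraph at which three large subgroups of the mapping class group are generated by boundedly many loops of bounded length. An extension involving few generators would give each subgroup an invariant free factor, and we show that these three factors cannot coexist.

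\section{Marked Bordered Fatgraphs and Extensions}\label{sec:defns}

A \emph{bordered fatgraph} will mean a fatgraph with one boundary cycle and one univalent vertex, all other vertices being trivalent. A \emph{marking} embeds it as a spine of $\Sig$; see \cite[\S2]{abp}. We work in the dual picture, where a marked bordered fatgraph $G$ is a triangulation of $\Sig$ whose only vertex is $p$. Its $6g-1$ arcs, once oriented, are elements of $\pi$. One arc is the boundary, and a Whitehead move replaces an interior arc by the other diagonal of the quadrilateral around it.

The ends of the interior arcs are linearly ordered around $p$. We draw them from left to right in the order in which the boundary cycle of $G$ meets the corresponding oriented edges. This order depends only on the unmarked fatgraph, and a Whitehead move preserves the order of the ends that it retains. Let $\partial\in\pi$ be the boundary loop that leaves $p$ on the left. We write $\bar x=x^{-1}$ and $[x,y]=xy\bar x\bar y$.

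Any two marked bordered fatgraphs are joined by a sequence of Whitehead moves, which is unique modulo the defining relations of the groupoid \cite[\S2]{abp}. A representation of $\MCG$ in a group is therefore the same as a function $\rho$ on pairs of marked bordered fatgraphs such that
\[
\rho(G,G')\rho(G',G'')=\rho(G,G''),\qquad \rho(\varphi G,\varphi G')=\rho(G,G')
\]
for all $\varphi\in MC(\Sig)$. For a Whitehead move $W\colon G\to G'$ we put $\rho(W)=\rho(G,G')$.

\begin{definition}
A \emph{frame} is an isomorphism $F_{2g}\to\pi$. It is \emph{standard} if it takes $\prod_j[\sfa_j,\sfb_j]$ to $\partial$. A representation $\rho$ in $\Aut(F_{2g})$ \emph{extends Nielsen's embedding} if there are a marked bordered fatgraph $G_0$ and a frame $f$ with $\rho(G_0,\varphi G_0)=f^{-1}\varphi f$ for all $\varphi\in MC(\Sig)$.
\end{definition}

Given such an extension, the frames $f_G=f\rho(G_0,G)$ satisfy
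\begin{equation}\label{eq:frames}
f_{\varphi G}=\varphi f_G,\qquad \rho(G,G')=f_G^{-1}f_{G'}.
\end{equation}
Conversely, any family of frames satisfying the first equation defines an extension by the second. Its values lie in $\M_g$ if the frames are standard.

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators, and call $(a_j,b_j)$ the $j$th \emph{handle}. Up to inversion, the \emph{Lickorish twists} are
\begin{equation}\label{eq:lick}
\begin{aligned}
\alpha_j&\colon b_j\mapsto b_ja_j,\qquad\qquad \beta_j\colon a_j\mapsto a_jb_j,\\
\gamma_j&\colon a_j\mapsto a_j\bar c_j,\quad b_j\mapsto c_jb_j\bar c_j,\quad a_{j+1}\mapsto c_ja_{j+1},
\end{aligned}
\end{equation}
where $c_j=\bar b_ja_{j+1}b_{j+1}\bar a_{j+1}$ and the generators not shown are fixed. They generate the mapping class group \cite[\S4.4]{fm}.

We measure the failure of locality as follows.

\begin{definition}
Let $X$ be a basis of a free group. An automorphism is \emph{carried by} $Y\subset X$ if it has the form $\varepsilon\psi$, where the automorphism $\varepsilon$ permutes $X\cup X^{-1}$, while $\psi$ fixes each element of $X\setminus Y$ and maps $\langle Y\rangle$ onto itself. Its \emph{width} is the least cardinality of such a set $Y$.
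\end{definition}

Width is subadditive, because $\varepsilon\psi\,\varepsilon'\psi'=\varepsilon\varepsilon'\,(\varepsilon'^{-1}\psi\varepsilon')\psi'$. A Nielsen multiplication $x\mapsto xy$ has width $2$, and a Lickorish twist has width at most $4$. More generally, a formula that rewrites boundedly many generators as words in boundedly many letters, and renumbers the generators arbitrarily, has bounded width.

\section{Chord Diagrams and Standard Frames}\label{sec:chords}

A \emph{diagram} $D$ is a finite linearly ordered set of \emph{ends} with a fixed-point-free involution $u\mapsto\bar u$, together with labels $\lambda(u)$ in some group such that $\lambda(\bar u)=\lambda(u)^{-1}$. The pairs $\{u,\bar u\}$ are its \emph{chords}, and two chords are \emph{linked} if their ends alternate. The ends divide the line into \emph{gaps}. The interior arcs of a marked bordered fatgraph $G$ form a diagram $D_G$, in which $\lambda(u)\in\pi$ is the arc oriented so as to leave $p$ through $u$.

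Let $C$ be a set of chords. The \emph{walk} of $C$ starts in the leftmost gap and moves to the right, passing over the ends that do not belong to $C$. On meeting an end $u$ of $C$, it records $\lambda(u)$ and jumps to the gap immediately to the right of $\bar u$. It never repeats a gap, and it stops in the rightmost one. Let $\omega_C$ be the product of the labels recorded.

We call $C$ \emph{regular} if its walk visits every gap. In this case each end $u$ outside $C$ is passed exactly once, and we let $\sigma_C(u)$ be the product of the labels recorded after that moment. The \emph{quotient} $D/C$ is the diagram formed by the ends outside $C$, in the order in which they are passed, with labels
\begin{equation}\label{eq:label}
\sigma_C(u)^{-1}\lambda(u)\,\sigma_C(\bar u).
\end{equation}

For example, two chords form a regular set exactly when they are linked. If their ends are $u<v<\bar u<\bar v$, we call $(a,b)=(\lambda(u),\lambda(\bar v))$ the \emph{handle} of the pair, and then $\omega_C=[a,b]$. The four ends cut the line into five intervals, on which $\sigma_C$ takes the values
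\begin{equation}\label{eq:five}
ab\bar a\bar b,\qquad \bar b,\qquad \bar a\bar b,\qquad b\bar a\bar b,\qquad 1
\end{equation}
from left to right. The order of $D/C$ is obtained by interchanging the second and fourth intervals.

\begin{lemma}\label{lem:quotient}
Let $C\subset C'$ with $C$ regular, and regard $E=C'\setminus C$ as a set of chords of $D/C$. Then $C'$ is regular if and only if $E$ is regular. In this case $\omega_{C'}=\omega_C\,\omega_E$ and $D/C'=(D/C)/E$.
\end{lemma}

\begin{proof}
The walk of $C'$ agrees with that of $C$ until it meets an end $u$ of $E$. It then records $\lambda(u)$ and rejoins the walk of $C$ just after $\bar u$. It is therefore the walk of $E$ in $D/C$, with each gap of $D/C$ expanded into the corresponding stretch of the walk of $C$. This proves the assertions about regularity and about the order of the ends.

The stretch of the walk of $C$ from $v$ to $u$ records $\sigma_C(v)\sigma_C(u)^{-1}$. Hence, if the walk of $C'$ meets the ends $u_1,\dots,u_r$ of $E$ after passing $v$, then
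\[
\sigma_{C'}(v)=\sigma_C(v)\prod_{i=1}^r\sigma_C(u_i)^{-1}\lambda(u_i)\sigma_C(\bar u_i)=\sigma_C(v)\,\sigma_E(v).
\]
So the labels of $D/C'$ and $(D/C)/E$ agree. The same computation, started in the leftmost gap, gives $\omega_{C'}=\omega_C\,\omega_E$.
\end{proof}

The \emph{linking matrix} of a set of chords is the alternating matrix over $\bZ/2$ whose nonzero entries mark the linked pairs.

\begin{lemma}\label{lem:geom}
The following hold in $D_G$.
\begin{enumerate}
\item[(a)] A set $C$ is regular if and only if its linking matrix is nonsingular. In this case $|C|$ is even and at most $2g$.
\item[(b)] If $C$ is regular and $|C|=2g$, then its arcs generate $\pi$, we have $\omega_C=\partial$, and all labels of $D_G/C$ are trivial.
\item[(c)] Each chord is avoided by some regular set of $2g$ chords.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset\Sig$ be the union of a half-disc around $p$ and bands along the arcs of $C$. The walk follows the component of $\partial S$ through $p$, so $C$ is regular exactly when $\partial S$ is connected. This happens exactly when the intersection form on $H_1(S;\bZ/2)$, which is the linking matrix, is nonsingular. The genus of $S$ is then $|C|/2$, which proves (a).

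In (b), the complement of $S$ is a disc bounded by the path of the walk and by the part of $\partial\Sig$ outside $S$. This gives the first two claims. An arc outside $C$ with ends $u,\bar u$ crosses this disc and can be pushed onto the path of the walk. So $\lambda(u)=\sigma_C(u)\sigma_C(\bar u)^{-1}$, and \eqref{eq:label} is trivial.

For (c), no edge of $G$ is a loop, since a loop at a trivalent vertex would give a second boundary cycle. Every edge thus lies in a maximal tree. The $2g$ arcs dual to the edges outside this tree form a basis of homology, and so are regular by (a).
\end{proof}

A \emph{flag} in $D_G$ is a chain $\cC=(C_0\subset C_1\subset\dots\subset C_g)$ of regular sets with $|C_k|=2k$. By Lemma \ref{lem:quotient}, $C_k\setminus C_{k-1}$ is a linked pair in $D_G/C_{k-1}$. Let $(a_k,b_k)$ be its handle. These handles are computed by applying \eqref{eq:label} and \eqref{eq:five} repeatedly.

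\begin{corollary}\label{cor:frame}
For every flag $\cC$, the map $f_\cC\colon\sfa_k\mapsto a_k,\ \sfb_k\mapsto b_k$ is a standard frame.
\end{corollary}

\begin{proof}
By induction, $a_1,b_1,\dots,a_k,b_k$ generate the same subgroup as the arcs of $C_k$, and $\omega_{C_k}=[a_1,b_1]\cdots[a_k,b_k]$. Now use Lemma \ref{lem:geom}(b) and the fact that $2g$ generators of $\pi$ form a basis.
\end{proof}

\subsection{Elementary substitutions}
Let $Q$ be one of the $21$ diagrams with four chords in which the set of all chords is regular, and label its chords by the free generators of a group $F(Q)$. For a linked pair $P\subset Q$, the handles of $P$ and of $Q/P$ define, as above, an isomorphism $f_P\colon F_4\to F(Q)$ taking $[\sfa_1,\sfb_1][\sfa_2,\sfb_2]$ to $\omega_Q$.

For instance, if the ends of $Q$ are labelled $x,y,z,w,\bar x,\bar y,\bar z,\bar w$ in this order, then the pairs $\{x,y\}$ and $\{x,z\}$ give the bases
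\[
(x,\ \bar y,\ \bar yxz,\ \bar w\bar xy)\qquad\text{and}\qquad(x,\ \bar z,\ \bar zxz\bar yz,\ \bar w\bar xz).
\]

\begin{definition}
An \emph{elementary substitution} is an element of $\M_g$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] It acts on two adjacent handles as $f_P^{-1}f_{P'}\in\M_2$, for some $Q$ as above and linked pairs $P,P'\subset Q$, and it fixes the other handles.
\item[(II)] It acts on the last handle as an element of $\M_1$ that sends each of $\sfa_g,\sfb_g$ to a subword of $[\sfa_g,\sfb_g]^{\pm1}$, and it fixes the other handles.
\end{enumerate}
\end{definition}

Apart from the choice of handles, this is a finite list independent of $g$. Hence there is an absolute constant $K$ such that every elementary substitution is a word of length at most $K$ in the Lickorish twists.

\begin{lemma}\label{lem:adjacent}
If two flags $\cC,\cC'$ in $D_G$ differ only in their $k$th terms, then $f_\cC^{-1}f_{\cC'}$ is an elementary substitution.
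\end{lemma}

\begin{proof}
The $j$th handle of a flag depends only on $C_{j-1}$ and $C_j$. If $k<g$, the two frames therefore agree outside the handles $k$ and $k+1$. Let $Q$ be the diagram formed by $C_{k+1}\setminus C_{k-1}$ in $D_G/C_{k-1}$. By Lemma \ref{lem:quotient}, these two handles are given by $f_P$ and $f_{P'}$ respectively, evaluated on the labels of $Q$, where $P=C_k\setminus C_{k-1}$ and $P'=C'_k\setminus C_{k-1}$. This is case (I).

If $k=g$, the frames agree outside the last handle. All labels of $D_G/C_g$ are trivial. So by Lemma \ref{lem:quotient} and \eqref{eq:label}, each label of $D_G/C_{g-1}$ is either one of $a_g^{\pm1},b_g^{\pm1}$ or of the form $\sigma\sigma'^{-1}$, with $\sigma,\sigma'$ terminal segments of $[a_g,b_g]$. Thus $a'_g$ and $b'_g$ are subwords of $[a_g,b_g]^{\pm1}$. The same holds with the flags interchanged, and $[a_g,b_g]=[a'_g,b'_g]$ since both frames are standard. This is case (II).
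\end{proof}

\section{The Greedy Flag Algorithm}\label{sec:greedy}

We now choose a flag in each $D_G$. For an alternating matrix and index sets $I,J$ of odd cardinality, the Pfaffians of the principal submatrices satisfy
\[
\sum_{y\in I\sd J}\pm\Pf(I\sd\{y\})\Pf(J\sd\{y\})=0,
\]
where $\sd$ denotes symmetric difference \cite{dw,wenzel}. Apply this to the linking matrix with $I=A\sd\{x\}$ and $J=B\sd\{x\}$, so that the term $y=x$ is $\Pf(A)\Pf(B)$. Lemma \ref{lem:geom}(a) then gives the following.

\begin{lemma}[Wenzel]\label{lem:exchange}
If $A,B$ are regular and $x\in A\sd B$, then there is $y\in A\sd B$ with $y\neq x$ such that both $A\sd\{x,y\}$ and $B\sd\{x,y\}$ are regular.
\end{lemma}

We call this operation an \emph{exchange} of $A$ and $B$ at $x$, with \emph{partner} $y$. Exchanges with the empty set and Lemma \ref{lem:geom}(c) show that there are regular sets of every even cardinality up to $2g$ avoiding any given chord.

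\begin{definition} {\bf (Greedy flag algorithm)}
Number the chords of $D_G$ in the order of their left ends, give the $j$th chord weight $2^j$, and let $\wt C$ be the total weight of a set $C$. For $0\leq k\leq g$, let $C_k$ be the heaviest regular set of $2k$ chords. For a chord $e$, let $C_k^e$ be the heaviest such set that avoids $e$.
\end{definition}

Distinct sets have distinct weights, and which of two sets is heavier depends only on the relative order of their chords. An exchange preserves $\wt A+\wt B$.

\begin{lemma}\label{lem:nested}
The sets $C_k$ form a flag $\cC_G$, and the sets $C_k^e$ form a flag $\cC_G^e$. Moreover, for $0<k<g$,
\begin{equation}\label{eq:concave}
\wt C_{k-1}+\wt C_{k+1}<2\wt C_k.
\end{equation}
\end{lemma}

\begin{proof}
Exchange $C_k$ and $C_{k+1}$ at some $x\in C_{k+1}\setminus C_k$, with partner $y$. If $y$ were in $C_k$, we would get two different sets with the same cardinalities and the same total weight, contradicting maximality. So $y\in C_{k+1}\setminus C_k$. The new sets $C_k\cup\{x,y\}$ and $C_{k+1}\setminus\{x,y\}$ weigh at most $\wt C_{k+1}$ and $\wt C_k$ respectively. The total is unchanged, so equality holds and $C_{k+1}=C_k\cup\{x,y\}$. The same argument applies among the sets avoiding $e$.

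An exchange of $C_{k-1}$ and $C_{k+1}\supset C_{k-1}$ produces two distinct regular sets of $2k$ chords, which proves \eqref{eq:concave}.
\end{proof}

Nestedness of this kind is familiar in the theory of greedy algorithms, cf.\ \cite{dt}. It shows that $\cC_G$ is computed by repeatedly passing to the quotient by the heaviest linked pair. We remark that $C_g$ is dual to the complement of the lightest maximal tree, so it is the set of generators chosen by the greedy algorithm of \cite{abp}.

Deleting a chord may change every pair that the algorithm selects. The next lemma shows that these changes do not accumulate.

\begin{lemma}\label{lem:stable}
For every chord $e$ and $1\leq k\leq g$, the intersection $C_k\cap C_k^e$ contains a regular set of $2k-2$ chords.
\end{lemma}

\begin{proof}
If $e\notin C_k$, then $C_k=C_k^e$ and we may take $C_{k-1}$. So assume $e\in C_k$.

Exchange $C_k$ and $C_k^e$ at $e$, with partner $y$. If $y\in C_k^e$, both new sets have $2k$ chords, and $C_k\sd\{e,y\}$ avoids $e$. By maximality, $C_k\sd\{e,y\}=C_k^e$. Then $C_k\cap C_k^e=C_k\setminus\{e\}$, and an exchange of $C_k$ and the empty set at $e$ gives the required subset. Otherwise $y\in C_k$. The new sets then have $2k-2$ and $2k+2$ chords, and the smaller avoids $e$. Thus $k<g$ and
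\begin{equation}\label{eq:one}
\wt C_k+\wt C_k^e\leq\wt C_{k-1}^e+\wt C_{k+1}.
\end{equation}

Next exchange $C_k$ and $C_{k-1}^e$ at $e$, with partner $z$. If $z\in C_k$, maximality gives $C_k\setminus\{e,z\}=C_{k-1}^e$, and this set lies in $C_k\cap C_k^e$ as required. Otherwise $z\in C_{k-1}^e$. The new sets then have $2k$ and $2k-2$ chords, and the larger avoids $e$. Thus
\begin{equation}\label{eq:two}
\wt C_k+\wt C_{k-1}^e\leq\wt C_k^e+\wt C_{k-1}.
\end{equation}
The sum of \eqref{eq:one} and \eqref{eq:two} contradicts \eqref{eq:concave}, so one of the two favorable cases occurs.
\end{proof}

\begin{lemma}\label{lem:path}
One can pass from $\cC_G$ to $\cC_G^e$ in at most $2g-1$ steps, each of which changes one term of the flag.
\end{lemma}

\begin{proof}
Put $J_k=C_k\cap C_k^e$, so that $J_k\subset J_{k+1}$. We construct regular sets $R_0\subset\dots\subset R_{g-1}$ with $|R_k|=2k$ and $R_k\subset J_{k+1}$, beginning with $R_0=\emptyset$. Suppose $R_{k-1}$ is given. By Lemma \ref{lem:stable}, the linking matrix of $J_{k+1}$ has rank at least $2k$. The Schur complement of the block $R_{k-1}$ in it is therefore a nonzero alternating matrix. Each nonzero entry gives a pair in $J_{k+1}$ whose union with $R_{k-1}$ is regular, and we define $R_k$ using the heaviest such pair.

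Now consider the flags
\[
(R_0,\dots,R_{k-1},C_k,\dots,C_g),\qquad k=1,\dots,g.
\]
The first is $\cC_G$, and consecutive ones differ in at most one term. In the same way, $g-1$ steps join $\cC_G^e$ to $(R_0,\dots,R_{g-1},C_g^e)$. One further step replaces $C_g$ by $C_g^e$.
\end{proof}

Putting these lemmas together, we obtain our first main result.

\begin{theorem}\label{thm:upper}
For every $g\geq1$, the frames $f_G=f_{\cC_G}$ define an extension
\[
\widehat{id}\colon\MCG\to\M_g\subset\Aut(F_{2g})
\]
of Nielsen's embedding. Its value on any Whitehead move is an explicitly computable product of at most $4g-2$ elementary substitutions, and hence a word of length at most $K(4g-2)$ in the Lickorish twists.
\end{theorem}

\begin{proof}
The flag $\cC_G$, and the words that express its handles in the arcs, depend only on the unmarked fatgraph. Hence $f_{\varphi G}=\varphi f_G$. By \eqref{eq:frames} and Corollary \ref{cor:frame}, we obtain an extension with values in $\M_g$.

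Let $W\colon G\to G'$ replace the arc $e$ by $e'$. Deleting $e$ from $D_G$ and $e'$ from $D_{G'}$ leaves the same labelled diagram. The flags $\cC_G^e$ and $\cC_{G'}^{e'}$ therefore coincide and give the same frame $f$. Apply Lemmas \ref{lem:path} and \ref{lem:adjacent} in $D_G$, and in the reverse direction in $D_{G'}$. They express each factor of
\[
\widehat{id}(W)=(f_G^{-1}f)(f^{-1}f_{G'})
\]
as a product of at most $2g-1$ elementary substitutions.
\end{proof}

\section{Short Loops in the Mapping Class Groupoid}\label{sec:loops}

From now on in this section and the next, $g\geq9$. Fix standard generators $a_j,b_j$ of $\pi$, and put $h_j=[a_j,b_j]$. Extend the indices to all $j\in\bZ$ by
\[
a_{j+g}=\partial^{-1}a_j\partial,\qquad b_{j+g}=\partial^{-1}b_j\partial.
\]
Since $h_2\cdots h_{g+1}=\bar h_1\partial\cdot\partial^{-1}h_1\partial=\partial$, induction shows that any $g$ consecutive handles form a system of standard generators.

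Suppose an automorphism of the group generated by fewer than $g$ consecutive handles fixes the product of their $h_j$. We extend it by the identity on the other members of a run of $g$ consecutive handles. The result fixes $\partial$, so it is a mapping class and commutes with conjugation by $\partial$. It is therefore independent of the run, and unchanged when all indices are translated by $g$. In particular, the twists \eqref{eq:lick} are defined for all $j\in\bZ$.

Divide $\{1,\dots,g\}$ into consecutive intervals $I_1,I_2,I_3$, each of length at least $\lfloor g/3\rfloor\geq3$, and put $I_{i+3}=I_i+g$. We call the $I_i$, for $i\in\bZ$, \emph{blocks}. Let $P_i$ be the subgroup generated by the handles of $I_i$, let $s_i$ be the product of their $h_j$, and put $B_i=P_{i+1}*P_{i+2}$. For all $i$ we have
\begin{equation}\label{eq:blocks}
\pi=P_i*B_i,\qquad\partial=s_is_{i+1}s_{i+2},\qquad P_{i+3}=\partial^{-1}P_i\partial.
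\end{equation}

\subsection{A triangulation and its shifts}
For a block $\{m,\dots,n\}$ put
\[
y_j=\bar b_mh_{m+1}\cdots h_j\qquad(m\leq j\leq n),
\]
so that the corresponding $s_i$ equals $a_mb_m\bar a_m\,y_n$. A complete bracketing of the word $h_1\cdots h_g$ triangulates the polygon obtained by cutting $\Sig$ along the standard generators. In this way we obtain a triangulation $T$ whose arcs, for $1\leq j\leq g$, are
\begin{itemize}
\item $a_j,\ b_j,\ a_jb_j,\ a_jb_j\bar a_j$ for every $j$;
\item $h_j$ and $y_j$ for every $j$ that is not first in its block;
\item $s_1,\ s_2,\ s_3,\ s_1s_2,\ \partial$.
\end{itemize}

For the block $\{m,\dots,n\}$, put $z=\bar y_na_my_{m+1}$ and define the \emph{shift} $t$ by
\[
\begin{aligned}
&a_m\mapsto a_m,\qquad y_m\mapsto y_{m+1},\\
&(a_j,b_j)\mapsto(a_{j+1},b_{j+1})\qquad(m<j<n),\\
&(a_n,b_n)\mapsto(za_{m+1}\bar z,\ zb_{m+1}\bar z).
\end{aligned}
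\]
Its image contains $y_n$, hence $z$, hence the handle $m+1$, and hence $y_m=\bar b_m$. So $t$ is an automorphism of $P_i$. We have $t(y_j)=y_{j+1}$ for $j<n$, and
\[
t(s_i)=a_m\bar y_{m+1}\bar a_m\cdot y_nzh_{m+1}\bar z=a_mh_{m+1}\bar y_{m+1}\bar a_my_n=s_i.
\]
Thus $t$ is a mapping class. It plays the role of the rotation of handles that is often used to generate mapping class groups by few elements, as in \cite{bf}.

\begin{definition}
The \emph{generators of the block} $\{m,\dots,n\}$ are
\[
t,\quad\beta_m,\quad\alpha_{m+1},\quad\beta_{m+1},\quad\gamma_{m+1}.
\]
Let $\Gamma_i\subset MC(\Sig)$ be generated by the generators of $I_{i+1}$, those of $I_{i+2}$, and the twist $\gamma_n$, where $n$ is the last index of $I_{i+1}$.
\end{definition}

Thus $\Gamma_i$ has eleven generators and depends only on $i$ modulo $3$. It fixes $P_i$ pointwise and preserves $B_i$.

\begin{lemma}\label{lem:short}
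There is an absolute constant $\ell$ such that, for each generator $\varphi$ of each $\Gamma_i$, the triangulations $T$ and $\varphi T$ are joined by at most $\ell$ Whitehead moves.
\end{lemma}

\begin{proof}
We first check that, for some absolute constant $r$, the map $\varphi$ takes all but at most $r$ arcs of $T$ to arcs of $T$, and takes each remaining arc to a product of at most $r$ arcs of $T$.

For a shift, the exceptions are among $a_mb_m$, $a_mb_m\bar a_m$ and the six arcs of index $n$. Their images are bounded products because $z$ is a product of three arcs. The twists $\beta_m,\alpha_{m+1},\beta_{m+1}$ fix every $h_j$ and $y_j$, and so move only arcs within one handle. Finally let $\varphi=\gamma_j$ with $j=m+1$ or $j=n$, and read indices modulo $g$. This twist fixes $h_jh_{j+1}$, $b_{j+1}$ and $\partial$, so it fixes every $y_k$ with $k\neq j$. It can therefore move only the arcs of index $j$ or $j+1$ and the arcs $s_1,s_2,s_3,s_1s_2$. Each of these is a bounded product of fixed arcs and generators of the handles $j$ and $j+1$. By \eqref{eq:lick}, the images of those generators are bounded words in the same generators and $\partial$. This proves the claim.

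The number of Whitehead moves needed to join two triangulations is at most their geometric intersection number. This follows from algorithms of Mosher and Penner; see \cite[\S2]{dp} for a proof. Common arcs do not contribute to the intersection number, and each of $T$ and $\varphi T$ has at most $r$ other arcs. A product of at most $r$ arcs of $T$ can be drawn parallel to these arcs, crossing $T$ only in its passages near $p$ between consecutive factors. Each passage crosses a given arc at most twice. So we may take $\ell=2r^3$.
\end{proof}

\subsection{Irreducibility of the three subgroups}
The group $B_i$ is the fundamental group of a once-bordered surface $S_i$ with boundary word $d_i=s_{i+1}s_{i+2}$, and $\Gamma_i$ acts on it by mapping classes.

\begin{lemma}\label{lem:pA}
Some element of $\Gamma_i$ is pseudo-Anosov on $S_i$.
\end{lemma}

\begin{proof}
Regard the boundary of $S_i$ as a puncture. By a theorem of Ivanov \cite[Corollary 7.14]{ivanov}, an infinite group of mapping classes contains a pseudo-Anosov element unless it preserves a nonempty system of disjoint essential nonperipheral simple closed curves. The image of $\Gamma_i$ is infinite, as it contains nonseparating twists. Suppose that it preserves such a system. Then $B_i$ acts on the dual tree with cyclic edge stabilizers and no global fixed vertex, and $\Gamma_i$ acts compatibly. A noncyclic subgroup of $B_i$ fixes at most one vertex.

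Let $\{m,\dots,n\}$ be either of the blocks $I_{i+1},I_{i+2}$, and let $U$ be generated by the handles $m+1,\dots,n$. From the definitions,
\[
t\alpha_jt^{-1}=\alpha_{j+1},\qquad t\beta_jt^{-1}=\beta_{j+1}\qquad(m<j<n),
\]
and $t\gamma_jt^{-1}=\gamma_{j+1}$ for $m<j<n-1$; here one uses that the twists on the right fix $y_{m+1}$ and $z$. So $\Gamma_i$ contains all Lickorish twists of the subsurface with fundamental group $U$. The invariant system is disjoint from the curves of these twists, and they fill that subsurface. Hence $U$ fixes a unique vertex $o$. Let $V\subset B_i$ be the stabilizer of $o$.

For each generator $\varphi$ of $\Gamma_i$, the group $U\cap\varphi(U)$ contains the handle $m+1$ or the handle $m+2$. So $\varphi$ fixes $o$, and $V$ is $\Gamma_i$-invariant. The noncyclic group $t\langle a_n,b_n\rangle=z\langle a_{m+1},b_{m+1}\rangle\bar z$ fixes both $o$ and $zo$, whence $z\in V$. Since
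\[
z=(h_{m+1}\cdots h_n)^{-1}\,b_ma_m\bar b_m\,h_{m+1},
\]
we get $b_ma_m\bar b_m\in V$. Applying $\beta_m$ gives $b_ma_m\in V$, and so $a_m,b_m\in V$.

We have thus found $\Gamma_i$-invariant vertex stabilizers $V\supset P_{i+1}$ and $V'\supset P_{i+2}$. Let $n$ be the last index of $I_{i+1}$. Applying $\gamma_n$ to $a_n$ and to $a_{n+1}$ shows that $c_n\in V\cap V'$. By the definition of $c_n$, also $b_n\in V\cap V'$. As $\langle b_n,c_n\rangle$ is not cyclic, the two vertices coincide. This vertex is fixed by all of $B_i$, a contradiction.
\end{proof}

We shall use three standard properties of a free factor $A$ of a free group; for the first two, see \cite{ls}.
\begin{enumerate}
\item[(F1)] For any subgroup $L$, the group $A\cap L$ is a free factor of $L$.
\item[(F2)] If $A\cap wA\bar w\neq1$, then $w\in A$. In particular, $w\in A$ whenever a nontrivial power of $w$ lies in $A$.
\item[(F3)] In the group of a once-bordered surface, no proper free factor contains a conjugate of a nontrivial power of the boundary word.
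\end{enumerate}
For (F3), we may assume by (F2) and conjugation that $A$ contains the boundary word. This word then lies in $[A,A]$. Its class in the second exterior power of homology, which is nondegenerate, thus lies in $\Lambda^2H_1(A)$. So $A$ has full rank.

The second part of the next statement is well known for pseudo-Anosov maps \cite{bh}, and we include the short argument.

\begin{corollary}\label{cor:irred}
\begin{enumerate}
\item[(a)] An element of $B_i$ with finite $\Gamma_i$-orbit is a power of $d_i$. An element of $\pi$ with finite $\Gamma_i$-orbit lies in $\langle P_i,\partial\rangle$.
\item[(b)] The only $\Gamma_i$-invariant free factors of $B_i$ are $1$ and $B_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\varphi\in\Gamma_i$ be pseudo-Anosov on $S_i$. The only $\varphi$-periodic conjugacy classes in $B_i$ are those of the powers of $d_i$, since the length of every other class grows under iteration.

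If $u\in B_i$ has finite orbit, then so does $[u,d_i]$, which is therefore conjugate to a power of $d_i$. It also lies in the third term of the lower central series, which contains no nontrivial power of $d_i$. So $[u,d_i]=1$ and $u\in\langle d_i\rangle$. If an element of $\pi=P_i*B_i$ has finite orbit, then so does each $B_i$-syllable of its normal form. The element thus lies in $\langle P_i,d_i\rangle=\langle P_i,\partial\rangle$.

For (b), let $A\neq1$ be an invariant free factor. A homeomorphism representing $\varphi$ lifts to the cover of the interior of $S_i$ with group $A$. Topologically, this cover is a closed surface with a finite nonempty set of punctures, and it is not a plane. The lift permutes the punctures, so a loop around one of them is a nontrivial element of $A$ with periodic conjugacy class. Hence $A=B_i$ by (F3).
\end{proof}

\section{Free Factors and the Width of an Extension}\label{sec:width}

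The following proposition is the obstruction to locality. Its source is that any two of the three blocks are adjacent on the boundary circle, whereas no three of their lifts to the line are pairwise adjacent.

\begin{proposition}\label{prop:three}
There do not exist proper free factors $A_1,A_2,A_3$ of $\pi$ and elements $x_1,x_2,x_3$ such that $A_i$ is $\Gamma_i$-invariant, $x_i\in\langle P_i,\partial\rangle\setminus\langle\partial\rangle$, and $x_i\in A_j$ whenever $i\neq j$.
\end{proposition}

\begin{proof}
Suppose that they exist. By \eqref{eq:blocks}, for every $l\in\bZ$,
\[
\langle B_l,\partial\rangle=B_l*\langle s_l\rangle=B_l*\langle\partial\rangle.
\]
In particular $\langle P_k,\partial\rangle=P_k*\langle\partial\rangle$, and this subgroup depends only on $k$ modulo $3$. The normal form of $x_i$ in $P_i*\langle\partial\rangle$ begins with some power $\partial^{-q}$, possibly trivial, followed by a nontrivial element of $P_i$. Put $k_i=i+3q$. Then the normal form of $x_i$ in $P_{k_i}*\langle\partial\rangle$ begins with a nontrivial element $u_i\in P_{k_i}$.

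Fix $j\neq i$, and let $l\equiv j\pmod 3$ be the integer with $k_i\in\{l+1,l+2\}$. We claim that $B_l\subset A_j$.

By (F1), the group $A'=A_j\cap(B_l*\langle\partial\rangle)$ is finitely generated. Write its elements as reduced words in $\partial$ and a basis of $B_l$. Their initial segments $v$ lie in only finitely many cosets $A'v$, since these cosets are vertices of the finite core of the covering graph of $A'$. For $\varphi\in\Gamma_j=\Gamma_l$, the element $\varphi(x_i)$ lies in $A'$ and has $\varphi(u_i)$ as an initial segment. Now $u_i$ is not a power of $d_l$, so its orbit is infinite by Corollary \ref{cor:irred}(a). There are therefore two distinct elements $v,v'$ of this orbit with $v'\bar v\in A'$. Thus $A_j\cap B_l$ is nontrivial. It is a $\Gamma_l$-invariant free factor of $B_l$, so the claim follows from Corollary \ref{cor:irred}(b).

On the other hand, $A_j$ contains $B_l$ for at most one $l\equiv j\pmod3$. Indeed, if it contains both $B_l$ and $B_{l+3q}=\partial^{-q}B_l\partial^q$, then $\partial^q\in A_j$ by (F2), and $q=0$ by (F3).

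The integer $l$ is consequently the same for the two indices $i\neq j$, and the two corresponding integers $k_i$ are $l+1$ and $l+2$. As this holds for each $j$, any two of $k_1,k_2,k_3$ differ by exactly $1$, which is impossible.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for $g\geq9$, every extension
\[
\rho\colon\MCG\to\Aut(F_{2g})
\]
of Nielsen's embedding takes some Whitehead move to an automorphism of width at least $cg$. One may take $c=1/(22\ell)$, with $\ell$ as in Lemma \ref{lem:short}.
\end{theorem}

\begin{proof}
Suppose that every Whitehead move has a value of width less than $g/(22\ell)$. Let $G$ be the marked fatgraph dual to $T$, and let $X$ be the basis of $\pi$ given by the frame $f_G$ of \eqref{eq:frames}. We have $f_G^{-1}\varphi f_G=\rho(G,\varphi G)$. So by Lemma \ref{lem:short} and subadditivity, each generator $\varphi$ of each $\Gamma_i$ has width less than $g/22$ with respect to $X$. Taking the union of eleven sets, we find $Y_i\subset X$ that carries all generators of $\Gamma_i$ and satisfies
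\[
|Y_i|<g/2\leq2\lfloor g/3\rfloor\leq\rk P_i.
\]

The homomorphisms $\pi\to\bQ$ that vanish on $B_i$ form a vector space of dimension $\rk P_i$, and each of them is $\Gamma_i$-invariant. Choose a nonzero one, $\chi_i$, that also vanishes on $Y_i$. Put
\[
Z_i=\{x\in X:\chi_i(x)\neq0\},\qquad A_i=\langle X\setminus Z_i\rangle.
\]
Then $Z_i$ is nonempty and disjoint from $Y_i$, and $A_i$ is a proper free factor.

Write a generator of $\Gamma_i$ as $\varphi=\varepsilon\psi$, where $\varepsilon$ permutes $X\cup X^{-1}$, and $\psi$ fixes $X\setminus Y_i$ and preserves $\langle Y_i\rangle$. For $x\in Z_i$, the element $\varphi(x)=\varepsilon(x)$ lies in $X\cup X^{-1}$, and $\chi_i(\varphi(x))=\chi_i(x)\neq0$. So $\varphi$ and $\varepsilon$ permute $Z_i\cup Z_i^{-1}$. It follows that $\varepsilon$ preserves $A_i$, and so does $\psi$ because $Y_i\subset X\setminus Z_i$. Hence $A_i$ is $\Gamma_i$-invariant, and the elements of $Z_i$ have finite $\Gamma_i$-orbits.

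Pick $x_i\in Z_i$ for $i=1,2,3$. By Corollary \ref{cor:irred}(a), $x_i\in\langle P_i,\partial\rangle$, and $x_i\notin\langle\partial\rangle$ since $\chi_i(x_i)\neq0$. For $j\neq i$, the homomorphism $\chi_j$ vanishes on $\partial$, and also on $P_i$ because a conjugate of $P_i$ lies in $B_j$. So $\chi_j(x_i)=0$, and $x_i\in X\setminus Z_j\subset A_j$. This contradicts Proposition \ref{prop:three}.
\end{proof}

\begin{corollary}\label{cor:order}
Measure the value of a Whitehead move in any one of the following ways:
\begin{enumerate}
\item[(a)] by its width;
\item[(b)] by its length in Nielsen multiplications, with permutations and inversions of generators allowed for free;
\item[(c)] for extensions with values in $\M_g$, by its length in the Lickorish twists.
\end{enumerate}
For $g\geq9$, the minimum over all extensions of Nielsen's embedding of the maximum over all Whitehead moves lies between two positive absolute constants times $g$.
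\end{corollary}

\begin{proof}
Width is at most twice the length in (b). By \eqref{eq:lick}, the length in (b) is at most an absolute constant times the length in (c). Now apply Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\section{The Symplectic and Other Representations}

Since $\widehat{id}$ takes values in $\M_g\cong MC(\Sig)$, it can be composed with any representation of this group. Theorem \ref{thm:upper} therefore gives the following.

\begin{corollary}\label{cor:all}
Every representation of $MC(\Sig)$ extends to a representation of $\MCG$ with the same image, whose value on each Whitehead move is a word of length at most $K(4g-2)$ in the images of the Lickorish twists.
\end{corollary}

For the action on homology, we obtain an extension with target $Sp(2g,\bZ)$. Its value on a Whitehead move is a product of at most $4g-2$ matrices, each differing from the identity in a single diagonal block of size at most $4$ taken from a fixed finite list. In particular, this value is a product of $O(g)$ transvections. This order cannot be improved.

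\begin{proposition}\label{prop:symp}
Let $g\geq9$, and let $\tau\colon\MCG\to Gl(2g,\bQ)$ extend the symplectic representation. Then some Whitehead move $W$ satisfies
\[
\rk(\tau(W)-1)\geq(2\lfloor g/3\rfloor-4)/\ell,
\]
so $\tau(W)$ is not a product of fewer transvections than this. Likewise, under every extension of Nielsen's embedding with values in $\M_g$, some Whitehead move requires at least this many Dehn twists, about any curves.
\end{proposition}

\begin{proof}
The shift $t$ of a block $\{m,\dots,n\}$ cyclically permutes the homology classes of $a_{m+1},\dots,a_n$, and also those of $b_{m+1},\dots,b_n$. Hence $\rk(t_*-1)\geq2(n-m-1)\geq2\lfloor g/3\rfloor-4$. By Lemma \ref{lem:short}, a conjugate of $t_*$ is a product of at most $\ell$ values $\tau(W)$. The function $M\mapsto\rk(M-1)$ is subadditive and invariant under conjugation, and it is at most $1$ on a transvection. This proves the first assertion. The second follows by passing to homology, where a Dehn twist acts trivially or as a transvection.
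\end{proof}

Unlike Theorem \ref{thm:lower}, this homological bound does not allow basis vectors to be renumbered for free. We do not know whether a linear bound holds on homology with that allowance.

\end{document}
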